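\documentclass[a4paper,10pt]{amsart}
\usepackage[top=0.9in, bottom=0.9in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\oO}{\mathcal{O}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\lL}{\mathcal{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\RHom}{\mathbf{R}\mathcal{H}om}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
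\DeclareMathOperator{\Tot}{Tot}

\title{Stable pairs on local Calabi-Yau 4-folds and fibre scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2020, Cao-Kool-Monavari found a formula for the stable pair invariants of a Calabi-Yau 4-fold $\Tot_S(L_1\oplus L_2)$ as integrals over Hilbert schemes of points on the surface $S$. It applies whenever every stable pair comes from the zero section.

We give a short proof of their theorem in full generality. The torus scaling $L_1$ and $L_2$ acts trivially on the moduli space, but rescales the volume form. Its weight spaces therefore split the obstruction theory into two isotropic halves, after which only a calculation in $K$-theory remains.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stable pair invariants of Calabi-Yau 4-folds}

Cao-Maulik-Toda \cite{CMT} introduced stable pair invariants of a Calabi-Yau 4-fold $X$ in order to describe, conjecturally, the Gopakumar-Vafa type invariants of Klemm-Pandharipande \cite{KP}. A stable pair is a pure 1-dimensional sheaf $F$ with proper support, together with a section whose cokernel has finite support. Those with $[F]=\beta$ and $\chi(F)=n$ form a moduli space $P_n(X,\beta)$. When this space is projective and oriented, it has a Borisov-Joyce virtual class \cite{BJ} of real dimension $2n$. For $\gamma\in H^4(X,\ZZ)$, the invariants are
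$$
P_{n,\beta}(\gamma):=\int_{[P_n(X,\beta)]^{\vir}}\tau(\gamma)^n,\qquad
\tau(\gamma):=\pi_*\big(\gamma\cup\ch_3(\FF_X)\big),
$$
where $\FF_X$ is the universal sheaf. Throughout, we work over $\mathbb{C}$, write $\pi$ for the projection from a product to the parameter space, and omit pull-backs along projections.

\subsection{Local surfaces}

Fix a smooth projective surface $S$ and line bundles $L_1,L_2$ with $L_1\otimes L_2\cong K_S$. Let $X=\Tot_S(L_1\oplus L_2)$, with zero section $\iota\colon S\hookrightarrow X$. We are concerned with $\beta\in H_2(S,\ZZ)$ and $n\geqslant 0$ for which push-forward is an isomorphism of schemes
\begin{equation}\label{hyp}
\iota_*\colon P_n(S,\beta)\xrightarrow{\ \sim\ }P_n(X,\beta)=:P.
\end{equation}
In particular, $P$ is projective. Let $\II_S=\{\oO\to\FF\}$ be the universal pair on $S\times P$, and let $[P_n(S,\beta)]^{\vir}$ be the Behrend-Fantechi class with virtual tangent complex $\RHom_\pi(\II_S,\FF)$. Cao-Kool-Monavari \cite{CKM} orient $P$ in such a way that
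\begin{equation}\label{ori}
[P_n(X,\beta)]^{\vir}=(-1)^{\beta\cdot L_2+n}\,e\big(-\RHom_\pi(\FF,\FF\otimes L_1)\big)\cap[P_n(S,\beta)]^{\vir}.
\end{equation}
We take all classes with coefficients in $\ZZ[\frac12]$, which has no effect on the invariants.

Let $\iI$ be the universal ideal sheaf on $S\times S^{[m]}$. A line bundle $\lL$ on $S$ determines a tautological bundle $\lL^{[m]}$ on $S^{[m]}$, and the Carlsson-Okounkov class \cite{CO}
$$
T_{S^{[m]}}(\lL):=\chi(\lL)\,\oO-\RHom_\pi(\iI,\iI\otimes\lL)\in K^0(S^{[m]}),
$$
which for $\lL=\oO_S$ is the class of the tangent bundle. Put
$$
m:=n+\tfrac12\beta(\beta+K_S),\qquad \chi(\beta):=\chi(\oO_S(\beta)).
$$
On a projective space we write $h:=c_1(\oO(1))$. The class of a point of $S$, pulled back to $H^4(X,\ZZ)$, is denoted by $[\pt]$. Our goal is a short proof of the main theorem of \cite{CKM}.

\begin{thm}[{Cao-Kool-Monavari \cite[Thm.~4.4]{CKM}}]\label{main}
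Assume $b_1(S)=p_g(S)=0$, and let $\beta$ be a curve class\,\footnote{That is, $\beta$ is effective or zero. Otherwise $P$ is empty and the invariant is zero, and the proof in \cite{CKM} also begins by setting this case aside. By convention, $S^{[m]}=\varnothing$ for $m<0$ and $\PP^{d}=\varnothing$ for $d<0$.} and $n\geqslant0$ an integer for which \eqref{hyp} holds. Then $P$ has an orientation satisfying \eqref{ori}. If $\beta^2\geqslant0$, then for any such orientation
\begin{multline*}
P_{n,\beta}([\pt])=(-1)^{\beta\cdot L_2+n}\int_{S^{[m]}\times\PP^{\chi(\beta)-1}}c_m\big(\oO_S(\beta)^{[m]}(1)\big)\\
\cdot\frac{h^n\,(1+h)^{\chi(L_1(\beta))}\,(1-h)^{\chi(L_2(\beta))}\,c(T_{S^{[m]}}(L_1))}{c\big(L_1(\beta)^{[m]}(1)\big)\cdot c\big((L_2(\beta)^{[m]}(1))^\vee\big)}.
\end{multline*}
If $\beta^2<0$, then $P_{n,\beta}([\pt])=0$.
\end{thm}

\subsection{Earlier work}

The hard part of Theorem \ref{main} is to get from the 4-fold virtual class to an ordinary intersection number. The proof in \cite{CKM} extends the treatment of irreducible classes in \cite{CMT} and passes through the threefold $Y=\Tot_S(L_1)$. It has four stages.
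\begin{enumerate}
\item Long exact sequences relating $S$ and $Y$ give $\mathrm{Hom}_S(F,F\otimes L_i)=0$, and then show that the pair obstruction theory on $Y$ is perfect.
\item Further distinguished triangles, relating $Y$ and $X$, place the obstruction space on $Y$ as a half-dimensional subspace of the one on $X$.
\item This subspace is shown to be isotropic by a separate argument from \cite{CMT}.
\item The class on $Y$ is compared with the class on $S$. The latter is computed from the obstruction theory of the relative Hilbert scheme \cite{KT,Koo} and that of the Hilbert scheme of divisors \cite{DKO}.
\end{enumerate}
After stage (3) one uses the principle, going back to Cao-Leung \cite{CL}, that an isotropic half of the obstruction theory computes the virtual class. This principle is now a basic property of the algebraic construction of Oh-Thomas \cite{OT1}, who apply it to sheaves on $\Tot_Y(K_Y)$ in \cite[Sect.~8]{OT1}; see also Diaconescu-Sheshmani-Yau \cite{DSY}. General versions are due to Cao-Qu \cite[Prop.~4.3]{CQ} and Park \cite[Prop.~1.18]{Par}. They assume that a 2-term isotropic complex is given through which the obstruction theory factors, so they do not replace stages (1)--(3).

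\subsection{Fibre scaling}

We use the same principle, but obtain its input from the torus $(\mathbb{C}^*)^2$ scaling $L_1$ and $L_2$. By \eqref{hyp}, this torus acts trivially on $P$, so the obstruction theory factors through its summand of weight $(0,0)$. Since the volume form is \emph{not} invariant, Serre duality pairs weight $(a,b)$ with weight $(1-a,1-b)$. These two observations give the splitting, the perfectness and the isotropy at once (Proposition \ref{weights}), and replace stages (1)--(3). Stage (4) is replaced by applying Siebert's formula \cite{Sie} directly in the smooth variety $S^{[m]}\times|\beta|$. The threefold $Y$ and the virtual class of the Hilbert scheme of divisors do not appear, and we need no compatibility between obstruction theories on different spaces.

Decomposing an obstruction theory by weights is the starting point of Graber-Pandharipande \cite{GP}, although we use no localization formula. The shift of weights under Serre duality is familiar from the threefold $\Tot_S(K_S)$, for instance in Tanaka-Thomas \cite{TT}. The self-dual resolution in Proposition \ref{compare} is modelled on \cite[Sect.~8]{OT1}. Siebert's formula is already used in \cite{CKM} to pass from $Y$ to $S$, and the short calculations \eqref{classW} and \eqref{insertion} are also from there. We repeat them, so that no result of \cite{CKM} or comparison result of \cite{CMT} is assumed.

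\section{Background}

This section states the general results that we use. Only Section \ref{sec:surf} needs an assumption on $S$.

\subsection{Behrend-Fantechi classes}

Let $M$ be a projective scheme with a perfect obstruction theory $\{E_0\to E_1\}^\vee\to\LL_M$, where $E_0,E_1$ are vector bundles in degrees $0,1$. It embeds the intrinsic normal cone of $M$ in $[E_1/E_0]$. The preimage is a cone $C\subseteq E_1$, and the virtual class is $0^!_{E_1}[C]$ \cite{BF}. For any closed embedding of $M$ in a smooth variety $A$, Siebert's formula \cite[Thm.~4.6]{Sie} reads
\begin{equation}\label{siebert}
0^!_{E_1}[C]=\big\{c(T_A|_M-E_0+E_1)\cap s(M,A)\big\}_{\rk E_0-\rk E_1},
\end{equation}
where $s(M,A)$ is the Segre class and $\{\cdot\}_d$ is the part of dimension $d$. Thus the virtual class depends only on the scheme $M$ and on $E_0-E_1\in K^0(M)$.

\subsection{Virtual classes on Calabi-Yau 4-folds}

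Let $\II_X$ be the universal pair on $X\times P$. The complex
$$
\TT:=\RHom_\pi(\II_X,\II_X)_0[1]
$$
is perfect of tor-amplitude $[0,2]$. The Atiyah class of $\II_X$ and Serre duality give maps
$$
\phi\colon\TT^\vee\to\LL_P,\qquad \theta\colon\TT\xrightarrow{\ \sim\ }\TT^\vee[-2].
$$
The map $\phi$ is an obstruction theory \cite[Thm.~4.1]{HT}, meaning that $h^0(\phi)$ is bijective and $h^{-1}(\phi)$ is surjective. It does not involve the volume form. The map $\theta$ is symmetric and uses the volume form to trivialize $K_X$.\footnote{Non-compactness of $X$ is harmless. The trace-free complex $\RHom(\II_X,\II_X)_0$ is supported on $S\times P$, so $\TT$, $\phi$ and Serre duality can be formed on the projective completion $\overline X$ of $L_1\oplus L_2$. The fibre scaling extends to $\overline X$.}

Oh-Thomas \cite[Sect.~4]{OT1} construct the virtual class as follows. Represent $(\TT,\theta)$ by any self-dual complex of vector bundles $E_0\to E\to E_0^\vee$, where $E$ has a non-degenerate quadratic form. Orientations of $P$ correspond to orientations of $E$. The map $\phi$ restricts to a perfect obstruction theory $\{E_0\to E\}^\vee\to\LL_P$, and the virtual class is the square root Gysin pull-back of its cone $C\subseteq E$. We need just one case of this operation \cite[Lem.~3.5]{OT1}. If $C$ lies in a maximal isotropic subbundle $\Lambda\subseteq E$, then for the orientation determined by $\Lambda$
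\begin{equation}\label{OT}
[P_n(X,\beta)]^{\vir}=0^!_\Lambda[C].
\end{equation}
We use this construction as the definition. On any oriented projective $(-2)$-shifted symplectic derived scheme, it agrees with the Borisov-Joyce class in homology with coefficients in $\ZZ[\frac12]$ \cite{OT2}. The invariants are therefore those of \cite{CKM}.

\subsection{Stable pairs on surfaces}\label{sec:surf}

Suppose $b_1(S)=0$, so the effective divisors of class $\beta$ form a single linear system $|\beta|$. By Pandharipande-Thomas \cite[Prop.~B.8]{PT}, the scheme $P_n(S,\beta)$ parametrizes a divisor in $|\beta|$ together with a length $m$ subscheme of it. In particular, it is empty when $m<0$. For $m\geqslant 0$, put
$$
A:=S^{[m]}\times|\beta|,\qquad V:=\oO_S(\beta)^{[m]}(1),\qquad \JJ:=\iI\otimes\oO_S(\beta)\otimes\oO(1).
$$
Here $V$ is a rank $m$ bundle on $A$, and $\JJ$ is a sheaf on $S\times A$ which is flat over $A$. Restricting the equation of the divisor to the subscheme gives a section $\sigma$ of $V$. By \cite[App.~A, Lem.~A.4]{KT}, we have
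\begin{equation}\label{zero}
P_n(S,\beta)\cong Z(\sigma)\subseteq A,\qquad \II_S\cong(\JJ|_{S\times Z(\sigma)})^\vee,
\end{equation}
where $Z(\sigma)$ is the zero scheme and the dual is derived.

\section{The torus action}

Assume \eqref{hyp}. Let $T=(\mathbb{C}^*)^2$ act on $X$ by scaling $L_1$ and $L_2$. Denote by $\ft_1,\ft_2$ the characters for which the normal bundle of the zero section is
$$
N=L_1\ft_1\oplus L_2\ft_2.
$$
For perfect complexes on the product of $S$ with a parameter space, we abbreviate the $K$-theory class of $\RHom_\pi(\mathcal{A},\mathcal{B})$ to $\langle\mathcal{A},\mathcal{B}\rangle$. With $X$ in place of $S$, we write $\langle\mathcal{A},\mathcal{B}\rangle_X$.

\begin{prop}\label{weights}
There is a decomposition $\TT=\TT_{00}\oplus\TT_{10}\oplus\TT_{01}\oplus\TT_{11}$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item $\phi$ vanishes on $\TT_{ab}^\vee$ for $(a,b)\neq(0,0)$.
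\item $\theta$ is a direct sum of isomorphisms $\TT_{ab}\cong\TT_{1-a,1-b}^\vee[-2]$.
\item $\TT_{00}$ has tor-amplitude $[0,1]$ and class $\langle\II_S,\FF\rangle$.
\item $\TT_{10}=W[-1]$, where $W$ is a vector bundle of class $-\langle\FF,\FF\otimes L_1\rangle$ and rank $\beta^2$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{hyp}, we have $\II_X=\{\oO\to\iota_*\FF\}$. This complex is $T$-equivariant, with $T$ acting trivially on $P$ and on $\FF$. Hence $\TT$ is an equivariant complex on a scheme with trivial action, so it is the direct sum of its weight spaces $\TT_{ab}$, where $T$ acts on $\TT_{ab}$ by $\ft_1^a\ft_2^b$ and $(a,b)\in\ZZ^2$.

Each $t\in T$ is an automorphism of $X\times P$ over $P$ preserving $\II_X$. By naturality of the Atiyah class (see \cite{Ric} for a detailed treatment), its action on $\TT^\vee$ satisfies $\phi\circ t=\phi$. This gives (i). Equivariantly, $K_X=K_S\otimes\det N^\vee\cong\oO_X\,\ft_1^{-1}\ft_2^{-1}$. So $\theta$ is an equivariant isomorphism $\TT\cong\TT^\vee[-2]\,\ft_1\ft_2$, which gives (ii).

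Since $h^0(\phi)$ is injective, (i) implies $h^0(\TT_{ab}^\vee)=0$ for $(a,b)\neq(0,0)$. For these weights, $\TT_{ab}$ thus has tor-amplitude $[1,2]$. By (ii), it follows that $\TT_{ab}$ has tor-amplitude $[0,1]$ for $(a,b)\neq(1,1)$. In particular, every summand other than $\TT_{00}$ and $\TT_{11}$ is a vector bundle placed in degree $1$.

It remains to find the classes of the summands. Substituting $\II_X=\oO-\iota_*\FF$, we obtain in equivariant $K$-theory
\begin{align*}
\TT&=\langle\oO,\iota_*\FF\rangle_X+\langle\iota_*\FF,\oO\rangle_X-\langle\iota_*\FF,\iota_*\FF\rangle_X\\
&=\langle\oO,\FF\rangle+\langle\oO,\FF\rangle^\vee\,\ft_1\ft_2-\big\langle\FF,\FF\otimes(1-L_1\ft_1)(1-L_2\ft_2)\big\rangle.
\end{align*}
Here we used Serre duality for the second term, and the Koszul resolution $\FF\otimes\bigwedge^{\bullet} N^\vee$ of $\iota_*\FF$ for the third. The constant coefficient is $\langle\oO-\FF,\FF\rangle=\langle\II_S,\FF\rangle$. The coefficient of $\ft_1$ is $\langle\FF,\FF\otimes L_1\rangle$, which has rank $-\beta^2$ by Riemann-Roch. Finally, for $(a,b)\notin\{0,1\}^2$ the vector bundle $\TT_{ab}[1]$ has rank zero, so it vanishes.
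\end{proof}

\section{Invariants}

\subsection{Comparison of virtual classes}

By parts (i) and (iii) of Proposition \ref{weights}, the restriction $\phi\colon\TT_{00}^\vee\to\LL_P$ is a perfect obstruction theory whose virtual tangent complex has class $\langle\II_S,\FF\rangle$. By \eqref{siebert}, its virtual class is $[P_n(S,\beta)]^{\vir}$.

\begin{prop}\label{compare}
If \eqref{hyp} holds, then $P$ has an orientation satisfying \eqref{ori}.
\end{prop}

\begin{proof}
Since $P$ is projective, we can write $\TT_{00}=\{E_0\to E_1\}$ with $E_0,E_1$ vector bundles. Put $\Lambda:=E_1\oplus W$, so that
$$
\GG:=\TT_{00}\oplus\TT_{10}=\{E_0\to\Lambda\}.
$$
By Proposition \ref{weights}(ii), the pairing $\theta$ vanishes on $\GG$ and on its complement $\TT_{01}\oplus\TT_{11}$, and it identifies this complement with $\GG^\vee[-2]$. Being symmetric, $\theta$ then becomes the tautological pairing on $\GG\oplus\GG^\vee[-2]$. Hence $(\TT,\theta)$ is represented by the self-dual complex
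$$
E_0\longrightarrow\Lambda\oplus\Lambda^\vee\longrightarrow E_0^\vee,
$$
in whose middle term $\Lambda$ is maximal isotropic.

The first two terms form the complex $\TT_{00}\oplus(W\oplus\Lambda^\vee)[-1]$, and $\phi$ vanishes on the dual of the second summand by Proposition \ref{weights}(i). So the cone in $\Lambda\oplus\Lambda^\vee$ is just the cone $C\subseteq E_1$ of $\TT_{00}^\vee\to\LL_P$. In particular it lies in $\Lambda$, and \eqref{OT} gives
$$
[P_n(X,\beta)]^{\vir}=0^!_{E_1\oplus W}[C]=e(W)\cap0^!_{E_1}[C]=e(W)\cap[P_n(S,\beta)]^{\vir}
$$
for the orientation determined by $\Lambda$. Multiplying this orientation by $(-1)^{\beta\cdot L_2+n}$ and using Proposition \ref{weights}(iv), we get \eqref{ori}.
\end{proof}

\subsection{Main theorem}

We finish by writing $\TT_{00}$ and $W$ as restrictions of classes on $A$.

\begin{proof}[Proof of Theorem \ref{main}]
The orientation exists by Proposition \ref{compare}. If $\beta^2<0$, then $P$ is empty, because it carries the vector bundle $W$ of rank $\beta^2$. If $m<0$, both sides of the formula are zero. So assume $\beta^2\geqslant0$ and $m\geqslant0$.

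For a line bundle $\lL$ on $S$, define
$$
R(\lL):=\langle\oO,\JJ\otimes\lL\rangle=\chi(\lL(\beta))\,\oO(1)-\lL(\beta)^{[m]}(1)\in K^0(A).
$$
The definitions and Serre duality on $S$ give
\begin{gather*}
\langle\JJ^\vee,\lL\rangle=R(\lL),\qquad \langle\oO,\JJ^\vee\otimes\lL\rangle=R(K_S\otimes\lL^{-1})^\vee,\\
\langle\JJ^\vee,\JJ^\vee\otimes\lL\rangle=\chi(\lL)\,\oO-T_{S^{[m]}}(\lL).
\end{gather*}
By \eqref{zero}, we have $\II_S=\JJ^\vee$ and $\FF=\oO-\JJ^\vee$ in $K^0(S\times P)$. Substitute these in Proposition \ref{weights}(iii), (iv). As $\chi(\oO_S)=1$, we find
\begin{align}
\TT_{00}&=\big(T_{S^{[m]}}+\chi(\beta)\,\oO(1)-\oO-V\big)\big|_P,\label{classT}\\
W&=\widetilde W|_P,\qquad \widetilde W:=T_{S^{[m]}}(L_1)+R(L_1)+R(L_2)^\vee-2\chi(L_1)\,\oO.\label{classW}
\end{align}
Moreover, $\FF$ has rank zero and $c_1(\FF)=c_1(\JJ)=\beta+h$. Hence $\ch_3(\iota_*\FF)=\iota_*(\beta+h)$ by Grothendieck-Riemann-Roch, and
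\begin{equation}\label{insertion}
\tau([\pt])=\pi_*\big([\pt]\cup(\beta+h)\big)=h.
\end{equation}

Let $k:=\dim H^1(\oO_S(\beta))$. Since $|\beta|\neq\varnothing$ and $p_g(S)=0$, we have $H^2(\oO_S(\beta))=0$, so $\dim|\beta|=\chi(\beta)-1+k$. By the Euler sequence, \eqref{classT} says that $T_A|_P-\TT_{00}$ is the restriction of the vector bundle $V':=V\oplus\oO(1)^{\oplus k}$. Therefore \eqref{siebert} becomes
$$
[P_n(S,\beta)]^{\vir}=\big\{c(V')\cap s(P,A)\big\}_{\dim A-\rk V'}.
$$
Now $P$ is the zero scheme of the section $(\sigma,0)$ of $V'$, so the right hand side is the localized top Chern class of this section. Its push-forward to $A$ is $e(V')=c_m(V)\,h^k$ \cite[Prop.~6.1(a), Prop.~14.1(a)]{Ful}. The class $h^k$ is represented by a linear subspace $\PP^{\chi(\beta)-1}\subseteq|\beta|$, which is empty if $\chi(\beta)\leqslant0$. Combining this with \eqref{ori}, \eqref{classW} and \eqref{insertion} yields
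$$
P_{n,\beta}([\pt])=(-1)^{\beta\cdot L_2+n}\int_{S^{[m]}\times\PP^{\chi(\beta)-1}}c_m(V)\,h^n\,c_{\beta^2}(\widetilde W).
$$
By Riemann-Roch, $2m+\chi(\beta)-1=m+n+\beta^2$. So the integral does not change if we replace $c_{\beta^2}(\widetilde W)$ by
$$
c(\widetilde W)=c(T_{S^{[m]}}(L_1))\cdot\frac{(1+h)^{\chi(L_1(\beta))}}{c\big(L_1(\beta)^{[m]}(1)\big)}\cdot\frac{(1-h)^{\chi(L_2(\beta))}}{c\big((L_2(\beta)^{[m]}(1))^\vee\big)}.
$$
This is the stated formula.
\end{proof}

\begin{rmk}
The introduction of \cite{CKM} observes that the non-zero invariants computed from Theorem \ref{main} are Carlsson-Okounkov numbers up to sign. Formula \eqref{classW} explains this under a vanishing assumption. Suppose $\beta^2,m\geqslant0$, $\chi(L_1)=0$, and $H^{>0}(I_Z\otimes L_i(\beta))=0$ for $i=1,2$ and all $Z\in S^{[m]}$. Then $R(L_i)=U_i(1)$ for vector bundles $U_1,U_2$ on $S^{[m]}$ of ranks $r_1=-\beta\cdot L_2-n$ and $r_2=-\beta\cdot L_1-n$. The integrand is thus a polynomial in $h$ of degree $m+n+r_1+r_2=\chi(\beta)-1$, with leading coefficient $(-1)^{r_2}c(T_{S^{[m]}}(L_1))$. Hence
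$$
P_{n,\beta}([\pt])=(-1)^{\beta\cdot K_S}\int_{S^{[m]}}c_{2m}(T_{S^{[m]}}(L_1)).
$$
For example, take $(S,L_1,L_2)=(\PP^2,\oO(-1),\oO(-2))$. By \cite{CO}, the last integral is the number of partitions of $m$. In degree $4$ and for $n=0,1$ we get the values $2$ and $3$, in agreement with \cite[App.~A]{CKM}.
\end{rmk}

\end{document}
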